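\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}

\title{Gauss sums and completion of motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a new proof of Cisinski's theorem that, in mixed characteristic,
the $\ell$-adic completion of the constant motivic sheaf is not preserved by
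restriction to a closed point. The proof involves no Weil cohomology other than
the $\ell$-adic one. The obstruction is that a ratio of Gauss sums has roots
of arbitrarily large order in the cohomology of varieties of characteristic $p$,
a phenomenon which cannot occur in characteristic zero. The cardinality
assumption of the original statement turns out to be unnecessary.
\end{abstract}
\maketitle

\section*{Introduction}

Among \'etale motivic sheaves on a scheme $S$, $\ell$-adic cohomology is
represented by the derived $\ell$-adic completion $\ZZ_{\ell,S}$ of the unit.
A completion is a limit, and pullback functors have no formal reason to respect
it. Cisinski showed that they do respect this one between schemes of finite type
over a field \cite[Prop.~1.3]{Cis}. The main theorem of his article
\cite[Thm.~3.1]{Cis} says that mixed characteristic is different. Let $S$ have
dimension one and generic characteristic zero, and let $i\colon s\to S$ be a
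regular closed point whose residue field $k$ is algebraically closed of
positive characteristic $p\neq\ell$. Then the map
\[
i^*(\ZZ_{\ell,S})\to\ZZ_{\ell,s}
\]
is not invertible, provided that $\OO_{S,s}$ is no larger than the continuum.

The only earlier proof we know is the original one, to which the recent article
\cite{RTW} also refers. It passes from $\ell$-adic to rigid cohomology through
Betti, analytic de Rham, algebraic de Rham and Monsky--Washnitzer cohomologies,
by means of comparison maps of motivic $E_\infty$-rings, and ends with Serre's
obstruction coming from supersingular elliptic curves.

We use none of these comparison theorems. We only look at how Galois groups act on
$\ell$-adic cohomology. A constructible motive over $S$ is defined, near $s$,
over a finitely generated ring. If the map above were invertible, this would
produce an automorphism $\theta$ of the $\ell$-adic cohomology of smooth
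$k$-schemes whose entries are matrix coefficients of Galois representations
\emph{in characteristic zero} (paragraph~\ref{par:theta}). Let $f$ be the ratio
of the eigenvalues of $\theta$ on two suitable lines in the cohomology of the
curve $y^p-y=x^{p^3-1}$. Newton's formula for power sums shows that $f$ is an
$n$th power for infinitely many $n$ (Proposition~\ref{prop:roots}). In
characteristic zero, this forces $f$ to be a constant function
(Proposition~\ref{prop:constant}). But $f$ is not constant, because Frobenius
multiplies it by a ratio of Gauss sums of infinite order.

Besides the basic formalism of motives and of \'etale cohomology, the
substantial inputs are the Weil conjectures and the theorems of Hilbert and
Chebotarev. Ring structures are only needed up to homotopy. Since the base
is never embedded into the complex numbers, its cardinality plays no role
(Theorem~\ref{thm:main}). When $S$ is henselian, even the arithmetic inputs can
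be dropped: a few lines give an explicit non-zero class killed by the comparison map
(Remark~\ref{rem:hensel}). Such a class is asked for in the introduction
of \cite{Cis}.

There is a reason to replace the original argument rather than shorten it.
Its last step identifies a hypothetical isomorphism with a classical one on the
cohomology of a smooth proper scheme $Y$ over
$T=\spec{\widehat\OO_{S,s}}$. We can justify this only for those classes which
lift to the cohomology of $Y$ with coefficients in the pullback of
$\ZZ_{\ell,S}\otimes\QQ$. All classes do when $S=T$, but we do not see why
they should in general. No such step occurs below.\\

\noindent\emph{Sources.}
The theorem, as well as the equivalence of its two parts, is Cisinski's.
Bounding valuations at primes of degree one, as in Section~\ref{sec:zero},
is borrowed from Serre's theory of Frobenius tori \cite{Serre}.
Identity \eqref{eq:DH} is a cohomological form of the Davenport--Hasse
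multiplication formula. Geometric proofs of that formula are due to Terasoma
\cite{Ter} and, for Chow motives, to Otsubo and Yamazaki \cite{OY}; we prove
the version we need. Pairing morphisms of motives on the special fiber with
cohomology classes of the generic fiber, as in paragraph~\ref{par:theta}, is
in the spirit of the $p$-adic periods of Ayoub \cite{Ayoub} and of Ancona and
Fr\u{a}\c{t}il\u{a} \cite{AF}.

\section{Galois coefficients in characteristic zero}\label{sec:zero}

\begin{paragr}\label{par:R}
Throughout, $\Lambda=\overline\QQ_\ell$, and $\coh^*(X)$ is the \'etale
cohomology, with coefficients in $\Lambda$, of a variety $X$ over an
algebraically closed field.

Fix an algebraically closed field $\Omega$ of characteristic zero. For a
finitely generated subfield $K\subset\Omega$, the group
$\Gamma_K=\mathrm{Aut}(\Omega/K)$ surjects onto $G_K=\Gal(\overline K/K)$.
We say that a continuous finite dimensional $\QQ_\ell$-representation $V$ of
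$G_K$ is \emph{of Weil type} if there are a smooth projective $K$-scheme $Y$ and
an integer $m$ such that the eigenvalues of each $g\in G_K$ on $V$ are among its
eigenvalues on $\coh^*(Y_{\overline K})(m)$. We then say that $(Y,m)$
\emph{bounds} $V$. In this case so does $(Y\times\mathbf P^1,m+1)$. Taking
disjoint unions and products, we see that representations of Weil type are
stable under extensions and tensor products. They are also stable under
subquotients and under enlarging $K$.

A \emph{coefficient} of $V$ is a function $g\mapsto v(ga)$ on $\Gamma_K$, where
$a\in V$ and $v\colon V\to\Lambda$ is $\QQ_\ell$-linear. The coefficients of
all representations of Weil type form a $\Lambda$-algebra $R_K$ of functions
on $\Gamma_K$. Passing to germs, we put
\[
R=\varinjlim_{K\subset\Omega}R_K\, .
\]
\end{paragr}

\begin{paragr}\label{par:frob}
Let $B$ be a normal finitely generated $\ZZ[1/\ell]$-algebra with field of
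fractions $K$. By a \emph{Frobenius element of degree one} we mean an element
$g\in G_K$ which lies in a decomposition group above a closed point of
$\spec B$ with prime residue field $\FF_r$, and which induces the geometric
Frobenius there. We will use two classical facts.
\begin{itemize}
\item[(a)] Frobenius elements of degree one are dense in $G_K$. Indeed, given a
finite Galois extension $L/K$, Hilbert's irreducibility theorem provides a
closed point of $\spec{B\otimes\QQ}$ which is unramified and inert in $L$,
and one applies Chebotarev's theorem to the primes of degree one of its residue field.
\item[(b)] If $Y$ has a smooth projective model over $B$, the characteristic
polynomial of such an element on $\coh^w(Y_{\overline K})$ has coefficients in
$\ZZ$, and its complex roots have absolute value $r^{w/2}$. This is
\cite[Thm.~1.6]{Weil1} together with smooth and proper base change.
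\end{itemize}
\end{paragr}

\begin{prop}\label{prop:constant}
If $f\in R^\times$ is an $n$th power in $R$ for infinitely many positive
integers $n$, then $f$ is constant.
\end{prop}
\begin{proof}
We may assume that $f(1)=1$. Write $f$ as a coefficient of a representation $V$
bounded by $(Y,m)$, and put
\[
b=\dim\coh^*(Y_{\overline K})\, ,\qquad c=2\dim Y+|m|\, .
\]
Choose $n>bc$ and $h\in R^\times$ such that $f=h^n$ and $h(1)=1$. After
enlarging $K$, we may assume that $h$ and $h^{-1}$ are coefficients of one
representation of $G_K$, bounded by some $(Y',m')$, and that the relations
$hh^{-1}=1$ and $f=h^n$ hold on all of $G_K$. We may also assume that $G_K$
acts trivially modulo $\ell^2$ on a stable lattice of
$\coh^*(Y'_{\overline K},\QQ_\ell(m'))$. Choose $B$ over which $Y$ and $Y'$ have
smooth projective models. As $f$ is continuous, it suffices,
by \ref{par:frob}(a), to prove that $f(g)=1$ for each Frobenius element $g$ of
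degree one. Let $\FF_r$ be the corresponding residue field.

Let $\Delta\subset\Lambda^\times$ be the group generated by the eigenvalues of
$g$ on $\coh^*(Y'_{\overline K})(m')$. It lies in $1+\ell^2\overline\ZZ_\ell$, so
that it is torsion free. By \ref{par:frob}(b), it consists of algebraic numbers
and is stable under $\Gal(\overline\QQ/\QQ)$.

The two sequences $e\mapsto h(g^e)^{\pm1}$ are finite sums
$\sum_{\delta\in\Delta}P_\delta(e)\delta^e$ with $P_\delta\in\Lambda[T]$.
Such an expression is unique, so that sequences of this form make up a copy of
the group ring $\Lambda[T][\Delta]$. This is a ring of Laurent polynomials
over $\Lambda[T]$, with group of units $\Lambda^\times\times\Delta$. Hence there
is $\delta\in\Delta$ such that
\[
h(g^e)=\delta^e\quad\text{and}\quad f(g^e)=\lambda^e\, ,
\quad\text{where }\lambda=\delta^n.
\]
By uniqueness again, $\lambda$ is an eigenvalue of $g$ on $V$. It follows from
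\ref{par:frob}(b) that the field $E=\QQ(\lambda)$ has degree at most $b$, that
$r^c\lambda$ and $r^c\lambda^{-1}$ are algebraic integers, and that all
conjugates of $\lambda$ have the same complex absolute value.

Now $\delta$ is the only $n$th root of $\lambda$ in $\Delta$. It is therefore
fixed by $\Gal(\overline\QQ/E)$, that is, $\delta\in E$. For each prime
$\mathfrak p$ of $E$, the integer $\ord_{\mathfrak p}(\lambda)$ is thus a
multiple of $n$, whereas
\[
|\ord_{\mathfrak p}(\lambda)|\leq c\cdot\ord_{\mathfrak p}(r)\leq bc<n\, .
\]
So $\lambda$ is an algebraic unit. Its complex absolute values, being equal,
are all $1$, and $\lambda$ is a root of unity by Kronecker's theorem. Since
$\lambda\in\Delta$, we get $f(g)=\lambda=1$.
\end{proof}

\section{Roots of Gauss sums}\label{sec:gauss}

\begin{paragr}\label{par:curves}
Let $k$ be an algebraically closed field of positive characteristic
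$p\neq\ell$. We put
\[
q=p^3\, ,\qquad d=q-1\, ,
\]
and we fix a non-trivial character $\psi\colon\FF_p\to\Lambda^\times$.
For $n$ prime to $p$, the group $\FF_p\times\mu_{nd}$ acts on the smooth affine
$k$-curve
\[
C_n\colon\quad y^p-y=x^{nd}
\]
by translating $y$ and scaling $x$. We write $F$ for the automorphism of
$\coh^*(C_n)$ induced by the $k$-morphism $(x,y)\mapsto(x^q,y^q)$.

We recall the cohomological description of Gauss sums
\cite[Prop.~4.2]{Trig}. The $\psi$-part of $\coh^*(C_n)$ is concentrated in
degree $1$, and it is the sum of the non-trivial characters of $\mu_{nd}$, each
with multiplicity one. Given a faithful character $\chi$ of
$\mu_d=\FF_q^\times$, let
\[
V_n(\chi)\subset\coh^1(C_n)
\]
be the $(\psi,\chi)$-part for the action of $\FF_p\times\mu_d$. It is thus a sum
of $n$ lines, indexed by the extensions of $\chi$ to $\mu_{nd}$. On the line
$V_1(\chi)$, the operator $F$ is multiplication by
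\[
G(\chi)=-\sum_{a\in\FF_q^\times}\chi(a)\,\psi(a+a^p+a^{p^2})\, .
\]
\end{paragr}

\begin{lemma}\label{lemma:gauss}
There is a faithful character $\chi$ of $\mu_d$ such that $G(\chi)/G(\chi^{-1})$
is not a root of unity.
\end{lemma}
\begin{proof}
This is the first case of Stickelberger's congruence. Let $\mathfrak p$ be a
prime of $\QQ(\mu_{pd})\subset\Lambda$ above $p$. It has uniformizer
$\pi=\psi(1)-1$, and we identify its residue field with $\FF_q$. Let $\chi$ be the
character with $\chi(a)\equiv a^{-1}$ modulo $\mathfrak p$. As
$\sum_a\chi(a)=0$, we find
\[
G(\chi)\equiv-\pi\sum_{a\in\FF_q^\times}(1+a^{p-1}+a^{p^2-1})\equiv\pi
\pmod{\mathfrak p^2}\, .
\]
Thus $G(\chi)$ has valuation $1$. Since $G(\chi)G(\chi^{-1})=\pm q$ has valuation
$3(p-1)$, the valuation of $G(\chi^{-1})$ is at least $2$.
\end{proof}

\begin{prop}\label{prop:roots}
Let $A$ be a commutative $\Lambda$-algebra, and let $\theta$ be an automorphism
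of the graded $A$-algebra $A\otimes_\Lambda\coh^*(X)$, natural in the smooth
affine $k$-scheme $X$. For a faithful character $\chi$ of $\mu_d$, let
$\gamma(\chi)\in A^\times$ be the scalar by which $\theta$ acts on
$A\otimes V_1(\chi)$. Then $\gamma(\chi)/\gamma(\chi^{-1})$ is an $n$th power in
$A$ for infinitely many $n$.
\end{prop}
\begin{proof}
Note that $\theta$ preserves isotypic parts for actions of finite groups, and is
compatible with K\"unneth isomorphisms. Let $r$ be a prime factor of $p^2+p+1$.
It is odd and it divides $d$. We take for $n$ any power of $r$.

We first check that $\theta$ acts on $A\otimes V_n(\chi)$ by a scalar. We have
$\ord_r(q^e-1)=\ord_r(d)+\ord_r(e)$ for all $e>0$, so that $q$ has order $n$
modulo $nd$. The $n$ extensions $\chi'$ of $\chi$ to $\mu_{nd}$ are faithful,
because $nd$ and $d$ have the same prime factors. They are therefore permuted
transitively by $\chi'\mapsto\chi'^{\,q}$. In other words, $F$ permutes
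transitively the $n$ lines of $V_n(\chi)$. Since $\theta$ preserves these lines
and commutes with $F$, it acts on all of them by the same unit $\gamma_n(\chi)$.

We now compute the determinant of $V_n(\chi)$. The group
$(\FF_p\times\mu_d)^n\rtimes\mathfrak S_n$ acts on $(C_n)^n$. Let $W$ be the
kernel of its homomorphism to $\FF_p\times\mu_d$ given by sum and product, and
put $Z=(C_n)^n/W$. Let $y=y_1+\dots+y_n$ and $w=x_1\cdots x_n$, and let
$e_1,\dots,e_n$ be the elementary symmetric functions of $x_1^d,\dots,x_n^d$, so
that $e_n=w^d$. Taking invariants first under the diagonal matrices, then under
$\mathfrak S_n$, we get
\[
k[x_1,\dots,x_n]^W=k[e_1,\dots,e_{n-1},w]\, .
\]
The quotient of $(C_n)^n$ by $W\cap\FF_p^n$ is the hypersurface
$y^p-y=\sum_i x_i^{nd}$, and $W$ fixes $y$. As $n$ is odd, Newton's formula shows
that $Z$ is the smooth affine hypersurface
\[
y^p-y=n\,w^d+Q(e_1,\dots,e_{n-1})
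\]
for some polynomial $Q$. The residual group $\FF_p\times\mu_d$ translates $y$
and scales $w$. Let $D$ be the smooth hypersurface $z^p-z=Q(e_1,\dots,e_{n-1})$.
Rescaling $w$ by a $d$th root of $n\in k^\times$, we see that $Z$ is also the
quotient of $C_1\times D$ by the antidiagonal action of $\FF_p$.

The cohomology of a quotient by a finite group consists of the invariant
classes. Pulling back along the two quotient maps, we thus obtain two
descriptions of the $(\psi,\chi)$-part of $\coh^*(Z)$, both compatible
with $\theta$:
\[
\big(V_n(\chi)^{\otimes n}\big)^{\mathfrak S_n}
\cong\coh^*(Z)^{\psi,\chi}\cong V_1(\chi)\otimes\coh^*(D)^\psi\, .
\]
Since $V_n(\chi)$ sits in odd degree, the left hand side is the line
$\bigwedge^nV_n(\chi)$. Hence $\coh^*(D)^\psi$ is a line, on which $\theta$ acts by
a unit $\varepsilon_n$ independent of $\chi$, and
\begin{equation}\label{eq:DH}
\gamma_n(\chi)^n=\gamma(\chi)\,\varepsilon_n\, .
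\end{equation}
It remains to divide this by the same identity for $\chi^{-1}$.
\end{proof}

\section{Restriction to the special fiber}

For a noetherian scheme $X$ of finite dimension, let $\DM(X,\ZZ)$ be the
$\infty$-category of \'etale motivic sheaves, in the form of the $h$-motives of
\cite{CD16}. We write
$M_\ell=\mathrm R\varprojlim_\nu M\otimes^{\mathrm L}\ZZ/\ell^\nu$ for the
completion of an object $M$, as well as $\ZZ_{\ell,X}=(\ZZ_X)_\ell$ and
$\QQ_{\ell,X}=\ZZ_{\ell,X}\otimes\QQ$. Any morphism $\phi\colon X'\to X$ induces a
map of $\ZZ_\ell$-algebras $\phi^*(\ZZ_{\ell,X})\to\ZZ_{\ell,X'}$. We will prove
\cite[Thm.~3.1]{Cis} without its assumption on cardinality.

\begin{thm}[Cisinski]\label{thm:main}
Let $S$ be a one-dimensional noetherian scheme whose generic points have
characteristic zero. Let $i\colon s\to S$ be a closed point at which $S$ is
regular, with algebraically closed residue field $k$ of characteristic $p>0$,
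and let $j\colon U\to S$ be its complement. For any prime $\ell\neq p$, neither
of the following canonical maps is invertible:
\begin{itemize}
\item[(i)] $j_!(\ZZ_U)\otimes^{\mathrm L}\ZZ_{\ell,S}\to j_!(\ZZ_U)_\ell$;
\item[(ii)] $i^*(\ZZ_{\ell,S})\to\ZZ_{\ell,s}$.
\end{itemize}
\end{thm}

\begin{paragr}\label{par:formal}
Here are the properties of rational motives that we need. All schemes are
noetherian of finite dimension.
\begin{itemize}
\item[(a)] The category $\DM(X,\QQ)$ is compactly generated, and its compact
objects are the constructible ones, which form $\DM_c(X,\QQ)$
\cite[\S5.2]{CD16}. Over a perfect field, $\DM_c$ is generated as a thick
subcategory by Tate twists of motives of smooth projective schemes
\cite[Cor.~4.4.3]{CD19}, so that its objects are dualizable.
\item[(b)] The functor $B\mapsto\DM_c(\spec B,\QQ)$ commutes with filtered
colimits of rings \cite[Prop.~15.1.6]{CD19}.
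\item[(c)] On $\ZZ[1/\ell]$-schemes, completion induces an exact symmetric
monoidal realization functor
$\DM_c(X,\QQ)\to\mathrm D^b_c(X,\QQ_\ell)$ which commutes with pullbacks
\cite[\S7.2]{CD16}. For a geometric point $t$, we write $\omega_t(M)$ for
the total cohomology of the stalk at $t$ of the realization of $M$. For $M$ in
$\DM_c(t,\QQ)$, adjunction gives an identification compatible with products
\[
\textstyle\bigoplus_n\Hom(M,\QQ_{\ell,t}[n])\cong\omega_t(M)^\vee\, .
\]
When $M$ is the motive of a smooth scheme, this is the $\ell$-adic cohomology
of that scheme.
\end{itemize}
\end{paragr}

\begin{paragr}\label{par:action}
Let $\OO$ be the henselization of $\OO_{S,s}$. It is a strictly henselian
discrete valuation ring of mixed characteristic. Let $\Omega$ be an algebraic
closure of its field of fractions, let $\overline\eta=\spec\Omega$, and let $R$
be the ring attached to $\Omega$ in \ref{par:R}. For $N$ in $\DM_c(S,\QQ)$,
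there is the usual specialization map between stalks
\[
\spe\colon\omega_s(N)\to\omega_{\overline\eta}(N)\, ,
\]
which is natural and compatible with tensor products.

The ring $\OO$ is the filtered union of its normal finitely generated
$\ZZ[1/\ell]$-subalgebras $B$. By \ref{par:formal}(b), the restriction of $N$ to
$\spec\OO$ has a model over such a ring $B$. If $K$ is the field of fractions of
$B$, this model defines an action of $\Gamma_K$ on $\omega_{\overline\eta}(N)$,
which is of Weil type by \ref{par:formal}(a) and Poincar\'e duality. Morphisms
have models as well. Therefore, up to enlarging $K$, this action is independent
of the model, commutes with any given morphism of motives, and is compatible
with tensor products.
\end{paragr}

\begin{paragr}\label{par:theta}
Let $M$ be in $\DM_c(s,\QQ)$ and let $x\colon M\to i^*(\QQ_{\ell,S})[n]$ be a
morphism. A \emph{presentation} of $x$ is an object $N$ of $\DM_c(S,\QQ)$
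together with maps
\[
u\colon M\to i^*(N)\, ,\qquad v\colon N\to\QQ_{\ell,S}[n]
\]
such that $x=i^*(v)\circ u$. Through the map
$\overline\eta^{\,*}(\QQ_{\ell,S})\to\QQ_{\ell,\overline\eta}$, the morphism $v$
induces a linear form $\overline v$ on $\omega_{\overline\eta}(N)$. We define
$\Theta(x)\in R\otimes_{\QQ_\ell}\omega_s(M)^\vee$ as the germ of the function
\begin{equation}\label{eq:theta}
g\longmapsto\overline v\circ g\circ\spe\circ\omega_s(u)\, .
\end{equation}

To see that this makes sense, write $\QQ_{\ell,S}[n]$ as a filtered colimit of
compact objects $N_\alpha$. As $M$ is compact and $i^*$ preserves colimits,
\[
\Hom(M,i^*(\QQ_{\ell,S})[n])\cong\varinjlim_\alpha\Hom(M,i^*(N_\alpha))\, .
\]
Hence $x$ has a presentation. Since any $v$ factors through some $N_\alpha$,
this also shows that any two presentations of $x$ map to a third one.
By \ref{par:action}, a morphism of presentations does not change the germ of
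\eqref{eq:theta}.

The map $\Theta$ preserves degrees. It is natural in $M$ (compose with $u$) and
$\QQ_\ell$-linear (rescale $v$, and take direct sums of presentations). It
preserves the unit and external products (take $N=\QQ_S$, and take tensor
products of presentations).
\end{paragr}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the natural transformation
$(-)\otimes^{\mathrm L}\ZZ_{\ell,S}\to(-)_\ell$ to the cofiber sequence
$j_!(\ZZ_U)\to\ZZ_S\to i_*(\ZZ_s)$. On the first term we get map (i), and on the
second an equivalence. On the third we get the image of map (ii) under the fully
faithful functor $i_*$, which preserves limits and satisfies the projection
formula. Thus (i) is invertible if and only if (ii) is.

Suppose that (ii) is invertible. By \ref{par:formal}(c), the source of $\Theta$
is then $\omega_s(M)^\vee$. Extending $\Theta$ linearly, we obtain a monoidal
natural endomorphism $\theta$ of the functor
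\[
M\longmapsto R\otimes_{\QQ_\ell}\omega_s(M)^\vee
\]
from $\DM_c(s,\QQ)^{\mathrm{op}}$ to graded $R$-modules. It is invertible, as is
any monoidal natural transformation on dualizable objects. Restricted to motives
of smooth schemes, $\theta$ satisfies the assumptions of
Proposition~\ref{prop:roots} with $A=R$. Take $\chi$ as in
Lemma~\ref{lemma:gauss}. Propositions \ref{prop:roots} and \ref{prop:constant}
show that the germ
\[
f=\gamma(\chi)/\gamma(\chi^{-1})\in R^\times
\]
is constant.

We contradict this by evaluating on a lift of Frobenius. Let $M$ be the motive of
$C_1$, which is defined over $\FF_p$. Choose presentations of the elements of a
basis of $\coh^1(C_1,\QQ_\ell)$. By taking a direct sum, we may assume that they
share the same $N$ and $u$. Choose $B\subset\OO$ as in \ref{par:action}, with
field of fractions $K$, and let $k_B$ be its residue field at the image of $s$.
As $k$ is the union of the fields $k_B$, we may assume by \ref{par:formal}(b)
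that $N$ has a model over $B$ and that $u$ has a model over $k_B$. Formula
\eqref{eq:theta} then defines endomorphisms $\theta(g)$ of $\coh^1(C_1)$, for
$g\in\Gamma_K$, with germ $\theta$. There is thus a finitely generated field
$K'\supset K$ such that, for $g\in\Gamma_{K'}$, the endomorphism $\theta(g)$ acts
on $V_1(\chi)$ and on $V_1(\chi^{-1})$ by non-zero scalars whose ratio does not
depend on $g$. Keeping $K'$ fixed, we enlarge $B$ so that the elements of $K'$
become algebraic over $K$.

Since $k_B$ is finitely generated, some element $\sigma$ of its absolute Galois
group induces $a\mapsto a^{q^m}$ on $\overline\FF_p$, with $m>0$. It acts on the
strict henselization $B^{sh}$ of $B$ at $s$. As $B$ is normal, $B^{sh}$ is a domain
which is algebraic over $B$, so that the map $B^{sh}\to\OO\subset\Omega$ is
injective. We may thus extend $\sigma$ to an element $g$ of $\Gamma_K$. Replacing
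$\sigma$ and $g$ by a positive power, we may assume that $g$ fixes $K'$.

The specialization map is restriction along $B^{sh}\subset\Omega$, whence
$g\circ\spe=\spe\circ\sigma$. Moreover, $\omega_s(u)$ commutes with $\sigma$, and
the transpose of the action of $\sigma$ on $\omega_s(M)$ is the power $F^m$ of
the geometric Frobenius. Formula \eqref{eq:theta} now gives
\[
\theta(g)=F^m\circ\theta(1)\, .
\]
Comparing the ratios of the eigenvalues on $V_1(\chi)$ and $V_1(\chi^{-1})$, we
find
\[
\big(G(\chi)/G(\chi^{-1})\big)^m=1\, ,
\]
contrary to the choice of $\chi$.
\end{proof}

\begin{rem}\label{rem:hensel}
When $S=\spec\OO$, the existence of $\Theta$ already proves the theorem, without
Propositions \ref{prop:constant} and \ref{prop:roots}. Let $N$ be the Kummer
motive of $1+p$, that is, the fiber of the map $\QQ_S\to\QQ_S(1)[1]$ defined by
this unit. Since $1+p$ reduces to $1$, the projection $i^*(N)\to\QQ_s$ has a
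section $u$. Since $S$ is strictly henselian, the realization of $N$ is a
constant sheaf of rank two, and $\Hom(N,\QQ_{\ell,S})\cong\omega_s(N)^\vee$.
Let $v$ be a non-zero linear form vanishing on the image of $\omega_s(u)$. The class
\[
x=i^*(v)\circ u\in\Hom(\QQ_s,i^*(\QQ_{\ell,S}))
\]
maps to zero in $\Hom(\QQ_s,\QQ_{\ell,s})$. If $\Theta(x)$ were zero, the line
$\ker(\overline v)$ would be stable under some $\Gamma_K$, and the Kummer class of
$1+p$ would vanish in $\coh^1(K,\QQ_\ell(1))$. This is impossible, because the
finitely generated field $K$ has a discrete valuation which is positive on $1+p$.
Hence $x\neq0$.
\end{rem}

\end{document}
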